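\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multivariate Submodular Maximization: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multivariate submodular maximization one chooses a set from a family $\F$ and divides it among $k$ agents who have a joint submodular objective. Santiago and Shepherd proved that an $\alpha$-approximation for one agent via the multilinear relaxation gives a $(1-1/e)\alpha$-approximation for $k$ agents when the objective is monotone, and a $0.385\alpha$-approximation when it is nonmonotone and $\F$ is downwards closed. Their proof calls continuous greedy or the Buchbinder--Feldman algorithm, and then uses convexity to make the agents' supports disjoint.

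We give a short proof that needs none of these tools. It works throughout with random allocations in which an item has at most one owner. Rounding then reduces to an identity, and one projected gradient loop solves the fractional problem in both cases. The nonmonotone constant comes out as $4/9$, by adapting an inequality of Aggarwal and Lu.
\end{abstract}

\section{Introduction}

Submodular functions are the standard model of diminishing returns in selection and allocation problems. A function $g:2^V\to\R$ is \emph{submodular} if the marginal gain $g(v\mid S):=g(S+v)-g(S)$ does not increase as $S\subseteq V-v$ grows, and \emph{monotone} if these gains are nonnegative. All our objectives are nonnegative and are accessed by value queries. Algorithms may be randomized, and their guarantees hold in expectation.

Fix a nonempty family $\F\subseteq 2^V$ on $n$ items. We compare the single-agent problem
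\[
\mbox{SO($\F$)}\qquad \max\ g(S):\ S\in\F
\]
with the multivariate problem of Santiago and Shepherd \cite{SS}, where $\uplus$ is disjoint union:
\[
\mbox{MVSO($\F$)}\qquad \max\ f(S_1,\ldots,S_k):\ S_1\uplus\cdots\uplus S_k\in\F .
\]
They call the factor lost in passing from the first problem to the second the \emph{MV gap}.

\subsection{The multivariate model}

Let $E=[k]\times V$ and $N=nk$, and let $E_v=[k]\times\{v\}$ be the pairs that involve item $v$. Following \cite{FNW}, we identify $(S_1,\ldots,S_k)$ with the set $\{(i,v):v\in S_i\}\subseteq E$. The objective $f$ is required to be \emph{$k$-multi-submodular}, which in this notation means that it is a submodular function on $E$. An \emph{allocation} is a set with at most one pair from each $E_v$. It is \emph{feasible} if its items form a member of $\F$.

The \emph{multilinear extension} $g^M(z)$ is the expected value of $g$ on a set that includes each $v$ independently with probability $z_v$. Let $P\subseteq[0,1]^V$ be a rational polytope with a polytime separation oracle that contains the characteristic vector $\chi^S$ of every $S\in\F$. As in \cite[Section 2.3]{SS}, an \emph{$\alpha$-approximation via the multilinear relaxation} is a polytime algorithm that takes an objective $g$ and a point $z\in P$, and returns $S\in\F$ with $\E\, g(S)\ge\alpha\, g^M(z)$. The factor $\alpha$ may depend on $n$.

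\subsection{Our contributions}

We reprove the main theorem of \cite{SS}, with $4/9$ in place of the constant $0.385$ stated there.

\begin{theorem}\label{thm:main}
An $\alpha$-approximation for monotone SO($\F$) via the multilinear relaxation yields a polytime $(1-1/e)\alpha$-approximation for monotone MVSO($\F$). For downwards closed $\F$, an $\alpha$-approximation for nonmonotone SO($\F$) via the multilinear relaxation yields a polytime $\frac49\alpha$-approximation for nonmonotone MVSO($\F$).
\end{theorem}

The proof in \cite{SS} first maximizes $f^M$ approximately, and most of its weight lies in the two algorithms cited for this. One is continuous greedy \cite{V08}. The other \cite{BF19} combines fractional local search with a guided measured continuous greedy, using numerically optimized parameters. Both require time discretization and accurate sampling. Next, since the fractional solution may split an item among agents, shares are merged two at a time. Each merge compares values of $f^M$ and is justified by its directional convexity.

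We never form $f^M$. In our relaxation each item draws at most one owner, so there is nothing to merge (Lemma~\ref{lem:round}). We solve the relaxation directly, using one inequality (Lemma~\ref{lem:compare}) and one loop that takes a single sample per step. No concentration bound is needed. The whole proof is Section~\ref{sec:proof}. Its only outside ingredient is the ellipsoid method \cite{GLS}: given a separation oracle for a rational polytope, one can test it for emptiness and project onto it in polytime.

Dropping the merging step also shortens the proof for a reader who takes the two cited algorithms for granted. That reader needs only Lemma~\ref{lem:round} and the few lines of Appendix~\ref{app:blackbox}.

\subsection{Related work}

\textbf{Single Agent Optimization.} Neither constant in Theorem~\ref{thm:main} is new for one agent. The factor $1-1/e$ is from \cite{V08,CCPV}. The nonmonotone factor rose from $0.385$ \cite{BF19} to $0.401$ \cite{BF24}, and recently to $4/9-\epsilon$ \cite{AL} and above $0.46$ \cite{AD}.

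Lemma~\ref{lem:compare} adapts two single-agent arguments. Its monotone case uses the weight $e^{t-1}$ of Zhang et al.\ \cite{Z22}, who build on Filmus and Ward \cite{FW}. Its nonmonotone case follows Aggarwal and Lu \cite[Lemma 4.1]{AL}, from whom we take the map $x/(1+x)$, the ordering by $x(1-x)$, and the use of the double greedy chains of \cite{BFNS}. We run their argument on individual sets instead of derivatives. The distribution then enters only through inequality (\ref{eq:switch}), which remains true when owners exclude each other. Combining such comparisons with Zinkevich's gradient ascent \cite{Zin} is the method of Pedramfar and Aggarwal \cite{PA}. Guessing part of the optimum is also a standard device (see e.g.\ \cite{Svi}).

\medskip\noindent
\textbf{Multivariate Problems.} The idea of fixing owners and then calling a single-agent rounding algorithm is due to Santiago and Shepherd \cite{SS,SS18}. Drawing one owner per item is familiar from submodular welfare \cite{V08,CCPV}. The resulting extension was studied for the different class of $k$-submodular functions by Huang, Wang and Zhou \cite{HWZ}, and random labels are combined with matroid rounding in that setting (see e.g.\ \cite{WWY}). Zhang et al.\ \cite{Z25} use this kind of extension for monotone objectives under partition constraints.

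\section{Multivariate submodular maximization}\label{sec:proof}

We define the relaxation, show how to round it, and then solve it.

\subsection{Random allocations}

For $x\in\R_+^E$ define $z(x)\in\R_+^V$ by $z(x)_v=\sum_{j\in E_v}x_j$, and let $D=\{x\in\R_+^E:z(x)\le\mathbf 1\}$. For $x\in D$, the random allocation $R(x)$ is drawn independently for each item $v$: it takes the pair $j\in E_v$ with probability $x_j$, and no pair of $E_v$ with probability $1-z(x)_v$. Our fractional objective is the polynomial
\[
\tilde f(x)=\E\, f(R(x)).
\]

\begin{lemma}\label{lem:round}
Assume either hypothesis of Theorem~\ref{thm:main}. Let $y\in D$ and $z\in P$ satisfy $z(y)\le z$, with equality unless $\F$ is downwards closed. Then in polytime we can find a feasible allocation of expected value at least $\alpha\tilde f(y)$.
\end{lemma}

\begin{proof}
For $j\in E_v$ put $p_j=y_j/z_v$, or $p_j=1/k$ if $z_v=0$. Draw $Q=R(p)$ and define
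\[
g(S)=f\big(Q\cap([k]\times S)\big).
\]
This function is nonnegative and submodular, has $g(\emptyset)=f(\emptyset)$, and is monotone if $f$ is. Keeping each item $v$ of $Q$ independently with probability $z_v$ gives a sample of $R(y)$, so $\E_Q\, g^M(z)=\tilde f(y)$. Round $z$ with objective $g$ to get $S\in\F$, and return $Q\cap([k]\times S)$. Its expected value is at least $\alpha\tilde f(y)$. It is feasible because its items form a subset of $S$, and all of $S$ when $z(y)=z$.
\end{proof}

\subsection{A comparison inequality}

For $x\in D$ we use the following notation in the two cases of the theorem:
\[
\mbox{monotone: }\ \gamma=1-\frac1e,\quad \hat x=x;
\qquad\qquad
\mbox{nonmonotone: }\ \gamma=\frac49,\quad \hat x_j=\frac{x_j}{1+x_j}.
\]
The next lemma says that if $\hat x$ is a poor solution, then we can sample a vector that on average points from $x$ towards the optimum.

\begin{lemma}\label{lem:compare}
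Let $f:2^E\to[0,B]$ be submodular, and monotone in the first case. Given $x\in D$, we can sample in polytime a vector $c\in[-B,B]^E$ such that for every $O\subseteq E$,
\begin{equation}\label{eq:compare}
\tilde f(\hat x)\ \ge\ \gamma f(O)+f(\emptyset)/e-\E\ip{c}{\chi^O-x}.
\end{equation}
\end{lemma}

\begin{proof}
For a random allocation $R$ and $j\in E_v$, write $R^j=R\setminus E_v$. This set is independent of $R\cap E_v$.

\medskip\noindent
\emph{Monotone case.} With $R=R(x)$ we have $\tilde f(x)=\E f(R\setminus E_v)+\sum_{j\in E_v}x_j\,\E f(j\mid R^j)$, and hence $\partial_j\tilde f(x)=\E f(j\mid R^j)$. Now draw $t$ uniformly from $[0,1]$, draw $R=R(tx)$, and set $c_j=e^{t-1}f(j\mid R^j)$. Monotonicity and submodularity give
\[
f(O)\le f(R\cup O)\le f(R)+\sum_{j\in O}f(j\mid R^j).
\]
Let $\psi(t)=\tilde f(tx)$. Averaging over $R$ shows that $\ip{\nabla\tilde f(tx)}{\chi^O}\ge f(O)-\psi(t)$. Therefore
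\[
\E\ip{c}{\chi^O-x}\ \ge\ \int_0^1e^{t-1}\big(f(O)-\psi(t)-\psi'(t)\big)\,dt\ =\ \gamma f(O)-\tilde f(x)+f(\emptyset)/e .
\]

\medskip\noindent
\emph{Nonmonotone case.} Number the pairs $1,\ldots,N$ so that $\mu_j=x_j(1-x_j)$ is nondecreasing, and put $\mu_0=0$. Draw $R=R(\hat x)$ and define
\[
a_j=f\big(j\mid R\cap[j-1]\big),\qquad b_j=f\big(j\mid (R\cap[j-1])\cup\{j+1,\ldots,N\}\big).
\]
Let $d_j=a_j$ for $j\notin R$ and $d_j=b_j$ for $j\in R$, and set $c=\frac49d$.

Any set can be turned into $R$ by correcting the membership of $1,\ldots,N$ in this order. If step $j$ adds or removes $j$, the marginal gain involved lies in $[b_j,a_j]$ by submodularity. It equals $a_j$ if we started from $\emptyset$, and $b_j$ if we started from $E$. Starting from $O$, $\emptyset$ and $E$ in turn, we get
\begin{align}
f(O)&\le f(R)+\ip{d}{\chi^O-\chi^R},\label{eq:O}\\
\sum_{j\in R}a_j&=f(R)-f(\emptyset),\label{eq:a}\\
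-\sum_{j\notin R}\mu_jb_j&=\mu_Nf(R)-\sum_{j=1}^N(\mu_j-\mu_{j-1})f(U_{j-1})\ \le\ \tfrac14f(R).\label{eq:b}
\end{align}
Here $E=U_0,U_1,\ldots,U_N=R$ is the third sequence of sets. The left side of (\ref{eq:b}) equals $\sum_j\mu_j(f(U_j)-f(U_{j-1}))$; we summed it by parts and used $f\ge0$ and $\mu_N\le\frac14$.

Each of $a_j$ and $b_j$ has the form $\phi(R-j)$ for a nonincreasing set function $\phi$. Also $R-j\supseteq R^j$, with equality when $j\in R$. Hence
\begin{equation}\label{eq:switch}
x_j\,\E\big[\mathbf 1_{j\notin R}\,\phi(R-j)\big]\ \le\ x_j(1-\hat x_j)\,\E\phi(R^j)\ =\ \hat x_j\,\E\phi(R^j)\ =\ \E\big[\mathbf 1_{j\in R}\,\phi(R-j)\big].
\end{equation}
Applying this to each $a_j$ and $b_j$, and then using (\ref{eq:a}) and (\ref{eq:b}), gives
\[
\E\ip{d}{x-\chi^R}
=\E\Big[\sum_{j\notin R}x_ja_j-\sum_{j\in R}(1-x_j)b_j\Big]
\le\E\Big[\sum_{j\in R}a_j-\sum_{j\notin R}\mu_jb_j\Big]
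\le\tfrac54\tilde f(\hat x)-f(\emptyset).
\]
Together with (\ref{eq:O}) this yields $f(O)+f(\emptyset)\le\frac94\tilde f(\hat x)+\E\ip{d}{\chi^O-x}$. Multiplying by $\frac49$ proves (\ref{eq:compare}), since $\frac49>\frac1e$.
\end{proof}

\subsection{MV gaps of $1-1/e$ and $4/9$}

Gradient ascent makes the last term of (\ref{eq:compare}) small on average. We guess one pair of the optimum, so that the term $f(\emptyset)/e$ pays for what remains.

\begin{restated}[restated]
In either case, an $\alpha$-approximation for SO($\F$) via the multilinear relaxation yields a polytime $\gamma\alpha$-approximation for MVSO($\F$). In the nonmonotone case $\F$ is assumed downwards closed.
\end{restated}

\begin{proof}
\textsc{Step 1.} Let $O$ be an optimal allocation. Let $J$ maximize $f$ among the subsets of $O$ of size at most one, and put $M=f(J)$. We may assume that $J$ is known, by trying all $N+1$ candidates and keeping the best output. Define $L=\{j\in E:f(\{j\})\le M\}$ and
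\[
h(A)=f\big((A\cap L)\cup J\big),\qquad
W=\{x\in\R_+^E:\ x_j=0\mbox{ for }j\notin L,\ \ z(x+\chi^J)\in P\}.
\]
The function $h$ is submodular, and monotone if $f$ is. It has $h(\emptyset)=M$, and $0\le h\le NM$ by subadditivity. The polytope $W\subseteq D$ inherits a separation oracle from $P$. Since $O\subseteq L$, the point $o=\chi^{O\setminus J}$ lies in $W$ and $h(O\setminus J)=f(O)$. (We skip any candidate for which $W$ is empty. Every other candidate produces a feasible allocation.)

\medskip\noindent
\textsc{Step 2.} Let $T=9N^4$ and $\eta=1/(3N^3M)$. Start from any $x^1\in W$. For $t=1,\ldots,T$, sample $c^t$ by applying Lemma~\ref{lem:compare} to $h$ and $x^t$, and let $x^{t+1}$ be the Euclidean projection of $x^t+\eta c^t$ onto $W$. Projection does not increase the distance to $o$, so
\[
\|x^{t+1}-o\|^2\le\|x^t-o\|^2-2\eta\ip{c^t}{o-x^t}+\eta^2N^3M^2 .
\]
Summing over $t$ and using $\|x^1-o\|^2\le N$, we obtain
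\[
\frac1T\sum_{t=1}^T\ip{c^t}{o-x^t}\ \le\ \frac{N}{2\eta T}+\frac{\eta N^3M^2}{2}\ =\ \frac M3 .
\]
Choose $x$ uniformly from $x^1,\ldots,x^T$. Apply (\ref{eq:compare}) to $h$ and $O\setminus J$, conditionally on each $x^t$, and average. This gives\footnote{The spare $(1/e-1/3)M$ covers the errors from computing the samples and projections to polynomially many bits.}
\begin{equation}\label{eq:value}
\E\,\tilde h(\hat x)\ \ge\ \gamma f(O)+M/e-M/3\ \ge\ \gamma f(O).
\end{equation}
If $M=0$ we omit the loop: then $h\equiv0$ and $f(O)=0$, so any $x\in W$ satisfies (\ref{eq:value}).

\medskip\noindent
\textsc{Step 3.} Put $y=\hat x+\chi^J$ and $z=z(x+\chi^J)\in P$. Then $z(y)\le z$, with equality in the monotone case. The vector $\hat x$ vanishes outside $L$, and also on every $E_v$ that meets $J$, because $z\le\mathbf 1$. So $R(y)$ is distributed as $R(\hat x)\cup J$, and $\tilde f(y)=\tilde h(\hat x)$. By Lemma~\ref{lem:round} and (\ref{eq:value}) we find a feasible allocation of expected value at least $\alpha\gamma f(O)$.
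\end{proof}

\section{Conclusions}

Once the relaxation is built from random allocations, the proof for $k$ agents is hardly longer than a proof for one. The agents enter only through the draw of $Q$ in Lemma~\ref{lem:round} and the use of $R^j$ in place of $R-j$ in Lemma~\ref{lem:compare}. The monotone gap of $1-1/e$ is tight already for $\F=\{V\}$ \cite{MSV,SS}. The constant $4/9$ was chosen for the brevity of its proof, and we do not claim that it is optimal.

\appendix
\section{Using a multilinear solver as a black box}\label{app:blackbox}

This appendix is not used in the proof above. It records the standard fact behind rounding in partition matroids (cf.\ \cite{CCPV}), which lets Lemma~\ref{lem:round} work with any solver for $f^M$.

\begin{proposition}
If $f:2^E\to\R$ is submodular, then $\tilde f(x)\ge f^M(x)$ for all $x\in D$.
\end{proposition}

\begin{proof}
Pass from the independent sample that defines $f^M(x)$ to $R(x)$ by resampling one $E_v$ at a time. Condition on the part $A$ outside $E_v$. For $Y\subseteq E_v$ we have $f(A\cup Y)\le f(A)+\sum_{j\in Y}f(j\mid A)$, with equality when $|Y|\le1$. The right side has the same expectation under both ways of sampling $Y$, so no step decreases the expected value.
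\end{proof}

Thus any algorithm that finds $x\ge0$ with $z(x)\in P$ and $\E f^M(x)\ge\beta f(O)$ gives a $\beta\alpha$-approximation for MVSO($\F$): apply Lemma~\ref{lem:round} with $y=x$ and $z=z(x)$.

\end{document}
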